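\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\Z}{{\bf Z}}
\newcommand{\C}{{\bf C}}
\newcommand{\cZ}{{\cal Z}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cU}{{\cal U}}
\newcommand{\cO}{{\cal O}}
\newcommand{\Li}{{\rm Li}}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\ch}{{\rm ch}}
\newcommand{\td}{{\rm td}}
\newcommand{\e}{{\bf e}}
\newcommand{\half}{{\textstyle\frac12}}

\begin{document}

\begin{center}
{\large\sc Elliptic Genera of Symmetric Products\\[2mm]
without the Calabi--Yau Condition}\\[6mm]
Claude. Autonomous unpublished manuscript\\[8mm]
Abstract
\end{center}
The elliptic genera of the symmetric products of a compact K\"ahler manifold
$M$ are generated by an infinite product, which is essentially a Siegel
modular form when $c_1(M)=0$. We remove this condition. For every $M$ we
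continue the product to the whole Siegel half space and determine all its
singularities. It branches along Humbert surfaces, with exponents that are
values of Hilbert polynomials and vary along the surface. It obeys a
functional equation for $O(3,2,\Z)$, in which the null cone is replaced by a
hyperboloid with radius proportional to $c_1(M)$. As an application we find
the large $N$ behaviour of the elliptic genus of the Hilbert scheme of $N$
points on an arbitrary projective surface.

\section{The Theorem}

Let $M$ be a compact K\"ahler manifold of complex dimension $d\geq1$, with
canonical bundle $K$ and first Chern class $c_1$. We write its elliptic genus
as
\begin{equation}
\chi(M;q,y)=\sum_{h,\ell}c(h,\ell)\,q^hy^\ell,\qquad
c(h,\ell)=\chi(M,E_{h,\ell}).
\end{equation}
The virtual bundles $E_{h,\ell}$ are recalled in the Appendix. They are zero
unless $h\geq0$ and $\ell\in\Z+\frac d2$. Dijkgraaf, Moore, Verlinde and
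Verlinde \cite{dmvv} found that the orbifold elliptic genera of the symmetric
products $S^NM$ are generated by
\begin{equation}\label{dmvv}
\cZ=\sum_{N\geq0}p^N\chi(S^NM;q,y)
=\prod_{n>0,\,m\geq0,\,\ell}(1-p^nq^my^\ell)^{-c(nm,\ell)}.
\end{equation}
Borisov and Libgober \cite{bl} gave a mathematical proof, and showed that for a
projective surface $S^NM$ can be replaced by the Hilbert scheme $M^{[N]}$. We
will also allow a line bundle $L$ on $M$, and put
\begin{equation}\label{twisted}
\cZ_L=\prod_{n>0,\,m\geq0,\,\ell}
(1-p^nq^my^\ell)^{-\chi(M,E_{nm,\ell}\otimes L^n)}.
\end{equation}
For surfaces this generates the elliptic genera of $M^{[N]}$ with values in the
line bundle induced by $L$ \cite{goettsche}.

The identity (\ref{dmvv}) holds for every $M$. The other conclusion of
\cite{dmvv}, that $\cZ$ is almost an automorphic form, assumes $c_1=0$, as do
the treatments in \cite{neumann,gritsenko}, which rest on the theory of
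Borcherds products \cite{bor1,bor2}. When $c_1\neq0$ the elliptic genus is only
a quasi-Jacobi form \cite{libgober}, and that theory does not apply. One can
modify the genus so as to restore modularity \cite{gritsenko2}, but this
changes the product. Products built from quasi-Jacobi forms also occur in
\cite{gk,banana}, and in \cite{banana} their automorphic nature is noted as
unknown. Theta lifts of almost holomorphic modular forms were computed by
Oberdieck and Williams \cite{ow}, whose results show that in weight zero and
positive depth the lift is not almost holomorphic. In this note we determine
the global behaviour of $\cZ_L$ for all $M$ and $L$.

Write $\e(x)=e^{2\pi ix}$, and set $p=\e(\rho)$, $q=\e(\sigma)$, $y=\e(z)$ and
$t=d/2$. The Siegel half space $\cH$ is the convex set of all
$\Omega=(\rho,\sigma,z)$ with
\begin{equation}
\im\sigma>0,\qquad Y=\im\rho\;\im\sigma-t\,(\im z)^2>0.
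\end{equation}
The products converge on the subset $\cU$ where $0<\im z<1$ and $\im\rho$,
$\im\sigma$ exceed a large constant. Let $\Lambda$ be the lattice of vectors
$\lambda=(a,b,n,m,\ell)$ with $a,b,n,m\in\Z$, where $\ell\in\Z$ for even $d$ and
$\ell\in\half\Z$ for odd $d$. We put
\begin{equation}
\lambda(\Omega)=a(\rho\sigma-tz^2)+n\rho+m\sigma+\ell z+b,\qquad
D=\ell^2-4t(nm-ab).
\end{equation}
For $\lambda\neq0$ the equation $\lambda(\Omega)=0$ has solutions in $\cH$
exactly when $D>0$, and it then defines a Humbert surface. To this surface we
attach the exponent
\begin{equation}\label{exponent}
e_\lambda=\chi\bigl(M,\;E_{nm-ab,\ell}\otimes K^{-az}\otimes L^{n+a\sigma}\bigr).
\end{equation}
The complex powers are defined by the Riemann--Roch formula, so $e_\lambda$ is a
polynomial in $z$ and $\sigma$. One has $e_{-\lambda}=e_\lambda$. The first two
parts of our result are as follows.

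\medskip\noindent
{\bf (A)} {\it Let $O$ be a bounded convex open set that meets $\cU$ and whose
closure lies in $\cH$. There is a holomorphic function $U$ on $O$, without
zeros, such that on $O\cap\cU$
\begin{equation}\label{main}
\cZ_L(\Omega)=U(\Omega)\prod_{\pm\lambda}\lambda(\Omega)^{-e_\lambda}.
\end{equation}
The product is over the finitely many pairs $\pm\lambda$ with $(a,n)\neq(0,0)$
and $e_\lambda\not\equiv0$ whose Humbert surface meets $O$.}

\medskip\noindent
{\bf (B)} {\it The continuation of $\cZ$ given by (A) is single valued if and
only if $\chi(M;q,y)$ is a Jacobi form.}

\medskip\noindent
The sets $O$ exhaust $\cH$, so (\ref{main}) accounts for all singularities. The
factors that are visible in (\ref{twisted}) are those with $a=0$.

To state the functional equation we use homogeneous coordinates
$X=(X_0,\ldots,X_4)$, with
\begin{equation}
Q(X)=X_0X_4-X_1X_2+tX_3^2,\qquad
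\lambda(X)=bX_0+nX_1+mX_2+\ell X_3+aX_4.
\end{equation}
The form $Q$ has signature $(3,2)$. The map
$X(\Omega)=(1,\rho,\sigma,z,\rho\sigma-tz^2)$ embeds $\cH$ in the null cone
$Q=0$, and $\lambda(X(\Omega))=\lambda(\Omega)$. Let $\Gamma$ be the group of
real isometries of $Q$ that preserve the cone over $\cH$, the lattice
$\Lambda$, and the residue of $\ell$ modulo $d$ (modulo $2d$ if $d$ is odd).
This is the T-duality group $O(3,2,\Z)$ of the Calabi--Yau case. It contains the
Jacobi group and the exchange $\rho\leftrightarrow\sigma$, and for $d=2$ it
acts on $\cH$ as $Sp(4,\Z)$. We write
$\gamma X(\Omega)=j\,X(\gamma\Omega)$.

A vector $\mu=(0,0,n,m,\ell)$ is called positive if $n,m\geq0$, with $\ell>0$
when $n=m=0$. For a series $\psi=\sum f(h,\ell)q^hy^\ell$ and $k\geq0$ we
define
\begin{align}
F_k[\psi]&=\sum_{\mu>0}f(nm,\ell)\,\Li_{k+1}(p^nq^my^\ell)+W_k[\psi],
\label{lift}\\
W_k[\psi]&=(2\pi i)^{k+1}\Bigl(\frac{z^{k+1}}{2(k+1)!}
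\sum_{\ell>0}\ell^{k+1}f(0,\ell)
-\frac{z^k(\rho+\sigma)}{24\,k!}\sum_\ell\ell^kf(0,\ell)\Bigr).\label{weyl}
\end{align}
Let $R=\bigoplus_iR^i$, with $R^i=H^{2i}(M,\C)$. We apply (\ref{lift}) to the
components $\varepsilon_i\in R^i$ of the class
\begin{equation}\label{eps}
\varepsilon=\sum_{h,\ell}C(h,\ell)\,q^hy^\ell,\qquad
C(h,\ell)=e^{\ell c_1/d}\,\ch(E_{h,\ell})\,\td(M).
\end{equation}
Consider now points $X$ with coordinates in $R$ that lie on the hyperboloid
\begin{equation}\label{hyp}
Q(X)=-\alpha,\qquad \alpha=\frac{c_1^2}{8\pi^2d},
\end{equation}
and whose scalar part lies in the cone over $\cH$. Functions are evaluated at
such points by Taylor expansion in the nilpotent part. We define the free
energy
\begin{equation}\label{free}
\cF(X)=\sum_{k=0}^d\int_MX_0^k\,F_k[\varepsilon_{d-k}]
\Bigl(\frac{X_1}{X_0},\frac{X_2}{X_0},\frac{X_3}{X_0}\Bigr)
+\half\int_MC_d(0,0)\log X_0 .
\end{equation}
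With $\kappa=c_1/2\pi i$ and $\kappa_L=c_1(L)/2\pi i$, the hyperboloid contains
the points
\begin{equation}\label{XL}
X_L(\Omega)=\bigl(1,\ \rho+\kappa_L,\ \sigma,\ z-\kappa/d,\
(\rho+\kappa_L)\sigma-tz^2+z\kappa\bigr).
\end{equation}

\medskip\noindent
{\bf (C)} {\it For trivial $L$ one has $\cF(X_L(\Omega))=-\log\Phi$, where
\begin{equation}\label{Phi}
\Phi=(pq)^{\chi(M)/24}\;y^{-\frac14\sum_\ell|\ell|c(0,\ell)}
\prod_{\mu>0}(1-p^nq^my^\ell)^{c(nm,\ell)}.
\end{equation}
The function $\cF$ continues along every path on the hyperboloid whose scalar
part avoids the Humbert surfaces with $D\leq d^2$. For every $\gamma\in\Gamma$,
and every choice of branches,
\begin{equation}\label{fe}
\cF(\gamma X)=\cF(X)+\sum_{k=0}^d\int_MP_k(X),
\end{equation}
where $P_k$ is a homogeneous polynomial of degree $k$ with coefficients in
$R^{d-k}$.}

\medskip\noindent
The function $\Phi$ is the completion of $1/\cZ$ used in \cite{dmvv}, with the
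same Weyl vector. If $c_1=0$ we can take $X$ scalar, and only $k=0$ contributes.
Then (\ref{fe}) is the known statement that $\Phi$ has weight $c(0,0)/2$ up to a
character.

\subsection{String theory interpretation}

In the Calabi--Yau case $\lambda$ lists the momenta, the winding numbers and
the $U(1)$ charge of a string on $M\times T^2$. A Humbert surface is the locus
where the states of charge $\lambda$ become massless, and the exponent counts
these states. If $c_1\neq0$ the $U(1)$ current is anomalous, and a large gauge
transformation of the Wilson line $z$ has to be accompanied by a twist with
$K$. Formula (\ref{exponent}) says that a state with $a\neq0$ feels the
fractional twist $K^{-az}$. Equation (\ref{hyp}) can be read as a
Green--Schwarz mechanism, in which the anomaly is absorbed by a nilpotent shift
of the moduli. This picture is only a motivation, and the proof does not use
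it.

The idea of the proof is to expand $\varepsilon$ in true Jacobi forms of
weights $0,-1,\ldots,-d$. The lift of a form of weight $-k$ is an Eichler
integral, whose derivatives of order $k+1$ in null directions are given by a
one-loop amplitude. For $k=2$ this is the structure of the heterotic
prepotential \cite{prepot,hm}. Theta integrals with polynomial insertions are
due to Borcherds \cite{bor2}, and related lifts are studied in
\cite{zemel,derivatives}. We prove what is needed about them below. The
anomaly is then restored by extending these lifts harmonically off the null
cone.

\section{The Proof}

For odd $d$ we take $z/2$ and $2\ell$ as new variables and replace $t$ by $2d$.
This leaves $\ell z$, $tz^2$ and $\ell^2/t$ unchanged. So up to Section 2.4 we
may assume that $t$ and $\ell$ are integers, and that $\Gamma$ preserves $\ell$
modulo $2t$.

In the next three subsections $\psi$ is a weak Jacobi form of weight $-k\leq0$
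and index $t$, with coefficients $f(h,\ell)$. We write
$f(\lambda)=f(nm-ab,\ell)$. By the facts listed in the Appendix, $f(\lambda)$ is
$\Gamma$-invariant, vanishes for $D>t^2$, grows at most like
$\exp({\rm const}\sqrt{|D|})$, and satisfies $f(-\lambda)=(-1)^kf(\lambda)$.
The null directions in $\cH$ are
\begin{equation}
\xi=(\xi_\rho,\xi_\sigma,\xi_z)=(tu^2,v^2,uv),\qquad u,v\in\C.
\end{equation}
Along them $X(\Omega)$ is affine linear, and hence so is every
$\lambda(\Omega)$.

\subsection{The one-loop amplitude}

Let $B$ be the bilinear form with $B(X,X)=2Q(X)$. We use it to identify
$\lambda$ with a vector, whose norm is then $Q(\lambda)=D/4t$. For
$X=X(\Omega)$ one has $B(X,\bar X)=-4Y$. The real and imaginary parts of $X$
span a negative plane $V_-$, with positive complement $V_+$. Put
\begin{equation}
\Xi=Y\,\partial_\xi(X/Y),\qquad A_\lambda=|\lambda(X)|^2/Y.
\end{equation}
The vector $\Xi$ is isotropic and lies in $V_+\otimes\C$. With $g_\ell(\tau)$
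the theta coefficients (\ref{gl}) of $\psi$, we define
\begin{align}
I(\Omega;\xi)&=\int d\tau_1d\tau_2\sum_{\lambda\in\Lambda}
g_\ell(\tau)\,\e(\tau Q(\lambda))\,K_\lambda,\label{I}\\
K_\lambda&=\lambda(\Xi)^{k+1}\,\overline{\lambda(X)}\,Y^{-1}\,
e^{-\pi\tau_2A_\lambda}.\nonumber
\end{align}
The integral is over the fundamental domain of $SL(2,\Z)$, cut off at
$\tau_2=T$, in the limit $T\to\infty$. The polynomial in $K_\lambda$ is
harmonic of bidegree $(k+1,1)$. By (\ref{theta}) the sum has weight $(2,2)$, so
the integrand is modular invariant.

The region $\tau_2\leq1$ contributes a real analytic function of $\Omega$. In
the strip $\tau_2\geq1$ the $\tau_1$ integral selects the coefficient
$f(\lambda)$, and the $\tau_2$ integral then gives
\begin{equation}\label{strip}
\sum_{\lambda\neq0}f(\lambda)\,
\frac{\lambda(\Xi)^{k+1}}{\pi\lambda(X)}\,e^{-\pi A_\lambda}.
\end{equation}
The form $Q(\lambda)+A_\lambda/2$ is positive definite, and $Q(\lambda)\leq t/4$
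when $f(\lambda)\neq0$. So $A_\lambda$ grows quadratically in $\lambda$. It
follows that the relevant Humbert surfaces are locally finite, and that away
from them the limit converges locally uniformly with all derivatives.

We now compute the antiholomorphic derivative, by the usual Stokes argument
(compare \cite{bf}). Let $\xi'$ be any direction, let
$\Xi'=Y\partial_{\xi'}(X/Y)$, and put
\[
\omega=-\partial_\xi\bar\partial_{\xi'}\log Y=B(\Xi,\bar\Xi')/4Y.
\]
We have $\bar\partial_{\xi'}\Xi=\omega X$ and
$\bar\partial_{\xi'}(\bar X/Y)=\bar\Xi'/Y$. These give
\begin{equation}
\bar\partial_{\xi'}K_\lambda
=\frac{\partial}{\partial\tau_2}\bigl(b_\lambda\,e^{-\pi\tau_2A_\lambda}\bigr),
\qquad
b_\lambda=\frac{\tau_2}{Y}\,\lambda(\Xi)^{k+1}\overline{\lambda(\Xi')}
-\frac{k+1}{\pi}\,\omega\,\lambda(\Xi)^k .
\end{equation}
Here $b_\lambda$ is $\tau_2/Y$ times the result of applying
$\exp(-\nabla^2/8\pi\tau_2)$ to
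$\lambda(\Xi)^{k+1}\overline{\lambda(\Xi')}$, which has bidegree $(k+2,0)$. By
(\ref{theta}) the sum
$\sum_\lambda g_\ell\,\e(\tau Q(\lambda))\,b_\lambda e^{-\pi\tau_2A_\lambda}$
therefore has weight $(2,0)$. Stokes' theorem reduces $\bar\partial_{\xi'}I$ to
the constant term of this sum at $\tau_2=T$. In the limit only $\lambda=0$
survives. It contributes $0$ for $k>0$ and $-f(0,0)\,\omega/\pi$ for $k=0$.
Hence
\begin{equation}
G(\Omega;\xi)=-\frac\pi2(2\pi i)^kI(\Omega;\xi)+w\,\partial_\xi\log Y,
\qquad w=\half f(0,0)\,\delta_{k,0},
\end{equation}
is holomorphic away from the Humbert surfaces. Both $A_\lambda$ and
$\lambda(\Xi)-\partial_\xi\lambda(\Omega)$ are divisible by $\lambda(\Omega)$.
So by (\ref{strip}) $G$ is meromorphic on $\cH$, and locally
\begin{equation}\label{poles}
G=-\half(2\pi i)^k\sum_\lambda f(\lambda)\,
\frac{(\partial_\xi\lambda(\Omega))^{k+1}}{\lambda(\Omega)}+\mbox{holomorphic},
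\end{equation}
with a finite sum.

Finally, $I$ is a $\Gamma$-invariant function of $(X,\Xi)$, homogeneous of
degree $-1$ in $X$ and $k+1$ in $\Xi$. Since $Y(\gamma\Omega)=Y/|j|^2$, this
means
\begin{equation}\label{equiv}
j^k\,G(\gamma\Omega;d\gamma\,\xi)=G(\Omega;\xi)-w\,\partial_\xi\log j .
\end{equation}

\subsection{Its Fourier expansion}

We want to show that on $\cU$
\begin{equation}\label{GF}
G(\Omega;\xi)=\partial_\xi^{k+1}F_k[\psi].
\end{equation}
There is no need to unfold the integral, because (\ref{poles}) and
(\ref{equiv}) already determine $G$. Consider the series
\begin{equation}
S(\Omega;\xi)=(2\pi i)^{k+1}\sum_{\mu>0}f(\mu)\,\mu(\xi)^{k+1}\,
\Li_0\bigl(\e(\mu(\Omega))\bigr),\qquad \Li_0(x)=\frac x{1-x}.
\end{equation}
In every nonzero term $|\ell|\leq2\sqrt{tnm}+t$, and therefore
\begin{equation}\label{est}
\im\mu(\Omega)\geq\delta\,(n+m)-t\,|\im z|,
\end{equation}
with $\delta>0$ locally uniformly on $\cH$. The coefficients with $D>0$ are
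bounded, and for $D\leq0$ one has $\im\mu(\Omega)\geq\sqrt{|D|Y/t}$. So $S$
converges to a meromorphic function on a tube $Y>Y_0$. We take $Y_0\geq t/4$.

For $a\neq0$ we can complete the square,
\begin{equation}\label{square}
\lambda(\Omega)=a\Bigl[\bigl(\rho+\tfrac ma\bigr)\bigl(\sigma+\tfrac na\bigr)
-t\bigl(z-\tfrac\ell{2at}\bigr)^2\Bigr]+\frac D{4ta}.
\end{equation}
At a zero, the real part of the shifted vector is orthogonal to its imaginary
part, which is timelike. This gives $Y\leq D/4ta^2\leq t/4$. So the poles of $G$
in the tube all have $a=0$, and by (\ref{poles}) they agree with those of $S$.
The difference is holomorphic and periodic:
\begin{equation}
H=G-S=\sum_{\mu\in\Z^3}H(\mu;\xi)\,\e(\mu(\Omega)).
\end{equation}
Each $H(\mu;\xi)$ is a form of degree $2k+2$ in $(u,v)$. We will use two
symmetries.

The first is the Jacobi group, which fixes the direction $\partial_\rho$ and has
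$\partial_\rho j=0$. For large $\im\rho$,
\[
S(\Omega;\partial_\rho)=(2\pi i)^{k+1}\sum_{N>0}N^{k+1}p^N\,\psi|V_N,
\]
with $V_N$ the Hecke operators (\ref{hecke}). By (\ref{equiv}) the coefficient
$H_n(\sigma,z)$ of $p^n$ in $H(\Omega;\partial_\rho)$ thus transforms as a
Jacobi form of weight $-k$ and index $nt$. It is entire in $z$, so it vanishes
for $n<0$.

The second is $\Gamma_0(t)$, acting on $(u,v)$. It preserves the set of binary
forms $\mu(\xi)=ntu^2+\ell uv+mv^2$, their discriminant $D$, and $\ell$ modulo
$2t$. So it defines elements $g\in\Gamma$ that act linearly on $\Omega$, with
$j=1$. By (\ref{est}) each $g$ changes the sign of only finitely many $\mu$ with
$f(\mu)\neq0$. Since $\Li_0(1/x)=-1-\Li_0(x)$, replacing $\mu$ by $-\mu$ changes
the corresponding term of $S$ by a constant. It follows that
\begin{equation}\label{Hg}
H(\mu;g\xi)=H(\mu\circ g;\xi)\qquad(\mu\neq0).
\end{equation}
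The directions $g\partial_\rho$ are dense among the real null directions, and
the component $n$ of $\mu\circ g$ equals $\mu(g\partial_\rho)$.

Suppose that the binary form $\mu(\xi)$ takes a negative value. Then
$\mu(g\partial_\rho)<0$ for infinitely many directions $g\partial_\rho$. By
(\ref{Hg}) the polynomial $H(\mu;\xi)$ vanishes in all these directions, so it
is zero. Thus only terms with $n,m\geq0$ and $D\leq0$ occur. For $n>0$ the
function $H_n$ is then a holomorphic Jacobi form of weight $-k\leq0$ and
positive index, and it vanishes too. Now for any $\mu\neq0$ we have
$\mu(g\partial_\rho)\neq0$ in infinitely many directions, and the same argument
gives $H(\mu;\xi)=0$. We conclude that $H=H(u,v)$ does not depend on $\Omega$.

It remains to find this constant. The substitution $u\to u+v$ preserves the
set of positive $\mu$ with $f(\mu)\neq0$, except that it replaces
$(n,m,\ell)=(0,m,\ell)$ by its negative for $0\leq m<\ell$. Invariance of $G$
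gives
\[
H(u+1,1)-H(u,1)=-(2\pi i)^{k+1}\sum_{\ell>0}f(0,\ell)
\sum_{m=0}^{\ell-1}(m+\ell u)^{k+1}.
\]
In terms of Bernoulli polynomials the solution is
\begin{equation}\label{bern}
H(u,1)=-(2\pi i)^{k+1}\sum_{\ell>0}f(0,\ell)\,\frac{B_{k+2}(\ell u)}{k+2}
+{\rm const}.
\end{equation}
This has degree at most $k+2$ in $u$. Both $G$ and $S$ are symmetric under
$\rho\leftrightarrow\sigma$, which exchanges $tu^2$ and $v^2$. So only the powers
$u^k$, $u^{k+1}$, $u^{k+2}$ can occur, and
\[
H=(2\pi i)^{k+1}\,\xi_z^k\,\bigl(h_1\xi_z+h_2(\xi_\rho+\xi_\sigma)\bigr).
\]
Recall that
$B_{k+2}(x)=x^{k+2}-\frac{k+2}2x^{k+1}+\frac{(k+2)(k+1)}{12}x^k+\ldots$ The
coefficients of $u^{k+1}$ and, for $k>0$, of $u^k$ in (\ref{bern}) give
\[
h_1=\half\sum_{\ell>0}\ell^{k+1}f(0,\ell),\qquad
h_2=-\frac{k+1}{24}\sum_\ell\ell^kf(0,\ell).
\]
For $k=0$ the coefficient of $u^2$ gives the same $h_2$, by (\ref{sumrule}).
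Thus $H=\partial_\xi^{k+1}W_k[\psi]$, which proves (\ref{GF}).

\subsection{Integration along null lines}

Choose three independent null directions as coordinate axes. Every derivative
of order $3k+1$ then contains some $\partial_\xi^{k+1}$. So if all
$\partial_\xi^{k+1}\phi$ extend holomorphically from $O\cap\cU$ to the convex
set $O$, then so does $\phi$. Since $\lambda(\Omega)$ is linear on null lines,
\[
\partial_\xi^{k+1}\bigl(\lambda(\Omega)^k\log\lambda(\Omega)\bigr)
=k!\,(\partial_\xi\lambda(\Omega))^{k+1}/\lambda(\Omega).
\]
Comparing with (\ref{poles}) and (\ref{GF}) we find
\begin{equation}\label{local}
F_k[\psi]=-\half\sum_\lambda f(\lambda)\,
\frac{(2\pi i\lambda(\Omega))^k}{k!}\,\log\lambda(\Omega)
+\mbox{holomorphic on $O$},
\end{equation}
where the sum is over the Humbert surfaces that meet $O$. This continues
$F_k[\psi]$ along all paths that avoid the surfaces with $f(\lambda)\neq0$.

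An isometry $\gamma$ of $Q$ maps null lines to null lines, by a fractional
linear transformation of the parameter. Bol's identity (\ref{bol}) therefore
gives, for any function $\phi$,
\begin{equation}\label{bol3}
\partial_\xi^{k+1}\bigl(j^k\phi(\gamma\Omega)\bigr)
=j^k\,\bigl(\partial_{d\gamma\,\xi}^{k+1}\phi\bigr)(\gamma\Omega).
\end{equation}
By (\ref{equiv}), the function
$j^kF_k[\psi](\gamma\Omega)+w\log j-F_k[\psi](\Omega)$ is annihilated by all
$\partial_\xi^{k+1}$.

We claim that any such function $\phi$ has the form $P(X(\Omega))$, with $P$
homogeneous of degree $k$. It is a polynomial, because its derivatives of order
$3k+1$ vanish. Its homogeneous parts solve the same equations, so we may assume
that it is homogeneous of degree $i$. Write $\phi=s^r\phi_0$, where
$s=\rho\sigma-tz^2$ does not divide $\phi_0$. By (\ref{bol3}) for the isometry
$X_0\leftrightarrow X_4$, the function $s^k\phi(\Omega/s)=s^{k-i+r}\phi_0$ is
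again a solution, and hence a polynomial. So $k-i+r\geq0$, and we can take
$P=X_0^{k-i+r}X_4^r\,\phi_0(X_1,X_2,X_3)$.

We have now shown that on the null cone the function
\begin{equation}\label{homog}
X_0^k\,F_k[\psi](X_1/X_0,X_2/X_0,X_3/X_0)+w\log X_0
\end{equation}
is $\Gamma$-invariant up to homogeneous polynomials of degree $k$.

\subsection{Leaving the null cone}

We use the harmonic extension familiar from conformal geometry \cite{gjms}. Let
\[
\Box=\partial_0\partial_4-\partial_1\partial_2+\frac1{4t}\partial_3^2,\qquad
\Delta=-\partial_\rho\partial_\sigma+\frac1{4t}\partial_z^2 .
\]
If $\phi(X)$ is homogeneous of degree $k-2r$, then
\[
\Box(Q^r\phi)=Q^r\,\Box\phi+r\bigl(k+\tfrac32-r\bigr)Q^{r-1}\phi .
\]
The last coefficient is nonzero for all $r>0$. Hence a function of degree $k$
on the cone has a unique extension, as a formal power series in $Q$, that has
degree $k$ and is annihilated by $\Box$. If $\phi$ is any extension of degree
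$k$, the harmonic one is
\begin{equation}\label{harm}
\widetilde\phi=\sum_{r\geq0}\beta_r(k)\,(-Q)^r\,\Box^r\phi,\qquad
\beta_r(k)^{-1}=r!\prod_{i=1}^r\bigl(k+\tfrac32-i\bigr).
\end{equation}
By uniqueness this operation commutes with the isometries of $Q$. It takes
polynomials to polynomials. It can be evaluated on the hyperboloid (\ref{hyp}),
because $\alpha$ is nilpotent. For $\phi=X_0^k\phi_0(\Omega)$ the value is
$\sum_r\beta_r(k)\,\alpha^rX_0^{k-2r}\Delta^r\phi_0$.

For a series $\psi$, let $\Delta\psi$ be defined by
$\Delta(p\,\psi)=p\,\Delta\psi$. Thus $\Delta$ multiplies $f(h,\ell)$ by
$(2\pi i)^2(\ell^2/4t-h)$. We claim that there are weak Jacobi forms $\psi_i$ of
weight $i-d$ and index $t$, with values in $R^i$, such that
\begin{equation}\label{decomp}
\varepsilon=\sum_{i=0}^d\sum_{r\geq0}\beta_r(d-i)\,\alpha^r\Delta^r\psi_i .
\end{equation}
To see this, consider the isometry $X\mapsto(X_2,X_4,-X_0,X_3,-X_1)$. On the
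hyperboloid it acts by
\[
(X_0,\rho,\sigma,z)\mapsto
\bigl(X_0\sigma,\ \rho-(tz^2+\alpha)/\sigma,\ -1/\sigma,\ z/\sigma\bigr).
\]
The modular law (\ref{law}) of $\varepsilon$ says precisely that
$\sum_kX_0^k\,p\,\varepsilon_{d-k}$ is invariant under it. If $\psi_i$ is a
Jacobi form of weight $i-d$, then $X_0^{d-i}p\,\psi_i$ is invariant on the cone,
and so its harmonic extension is invariant on the hyperboloid. Hence the $i$-th
summand of (\ref{decomp}) also satisfies (\ref{law}). Suppose that
$\psi_0,\ldots,\psi_{i-1}$ have been found, and that the remainder has no
components of degree less than $i$. By (\ref{law}) its component of degree $i$
transforms with weight $i-d$ and without anomaly. The elliptic law and the
condition $h\geq0$ are preserved by $\Delta$. So we can take this component as
$\psi_i$, and (\ref{decomp}) follows by induction.

Inspection of (\ref{lift}) and (\ref{weyl}) shows that
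$\Delta F_k[\psi]=F_{k-2}[\Delta\psi]$ for $k\geq2$. Moreover
$\alpha^r\psi_{d-k}=0$ for $2r>k$, and $\psi_d$ has constant term $C_d(0,0)$.
Inserting (\ref{decomp}) in (\ref{free}) we therefore obtain
\begin{equation}\label{key}
\cF(X)=\sum_{k=0}^d\int_M\bigl(X_0^kF_k[\psi_{d-k}]\bigr)^{\sim}
+\half\int_MC_d(0,0)\log X_0 .
\end{equation}

\subsection{Assembling the results}

We return to the original variables. Equation (\ref{key}) expresses $\cF$
through the harmonic extensions of the functions (\ref{homog}). The
continuation of $\cF$ and the functional equation (\ref{fe}) follow at once.

Next we evaluate $\cF$ at the point (\ref{XL}). Its nilpotent part lies in
$R^1$. So in the $k$-th term of (\ref{free}) exactly $k$ derivatives are needed
to reach the top degree, and they turn $\Li_{k+1}$ into $\Li_1$. The coefficient
of $\Li_1(p^nq^my^\ell)=-\log(1-p^nq^my^\ell)$ is
\[
\int_Me^{nc_1(L)-\ell c_1/d}\,C(nm,\ell)=\chi(M,E_{nm,\ell}\otimes L^n).
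\]
In the same way the polynomials $W_k$ contribute a linear function of $\Omega$.
For trivial $L$ it is $W_0[\chi(M;q,y)]$, which by Serre duality gives the
prefactor in (\ref{Phi}). This completes the proof of (C). For general $L$ we
have found that
\begin{equation}\label{FZ}
\cF(X_L(\Omega))=\log\cZ_L
-\sum_{\mu>0,\;n=0}c(0,\ell)\log(1-q^my^\ell)+\mbox{linear}.
\end{equation}

To find the singularities we insert (\ref{local}) in (\ref{key}). For $2r\leq k$,
\[
\Box^r\Bigl(\frac{\lambda(X)^k}{k!}\log\frac{\lambda(X)}{X_0}\Bigr)
=Q(\lambda)^r\,\frac{\lambda(X)^{k-2r}}{(k-2r)!}\,\log\lambda(X)
+\mbox{holomorphic}.
\]
The factor $(2\pi i)^2Q(\lambda)$ is the eigenvalue of $\Delta$ on the
coefficient $f(\lambda)$. So the sum over $r$ can be done with (\ref{decomp}).
Writing $C(\lambda)=C(nm-ab,\ell)$, we get
\begin{equation}\label{sing}
\cF(X)=-\half\sum_\lambda\sum_{k=0}^d\int_MC_{d-k}(\lambda)\,
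\frac{(2\pi i\lambda(X))^k}{k!}\,\log\lambda(X)+\mbox{holomorphic}.
\end{equation}
At the point (\ref{XL}) we have $\lambda(X)=\lambda(\Omega)+\nu$, where
\[
2\pi i\,\nu=(az-\ell/d)\,c_1+(n+a\sigma)\,c_1(L).
\]
The part of $\lambda(X)^k\log\lambda(X)$ in $R^k$ is
$\nu^k(\log\lambda(\Omega)+{\rm const})$. Hence the coefficient of
$-\half\log\lambda(\Omega)$ in (\ref{sing}) is
\begin{equation}\label{eC}
\int_Me^{2\pi i\nu}\,C(\lambda)=e_\lambda .
\end{equation}
The relation $C_{d-k}(-\lambda)=(-1)^kC_{d-k}(\lambda)$, which follows from
(\ref{decomp}), shows that $e_{-\lambda}=e_\lambda$. The terms with $a=n=0$ are
exactly the singularities of the second term in (\ref{FZ}). Removing them and
exponentiating gives (A).

For (B), suppose first that $\chi(M;q,y)$ is a Jacobi form. For even $r$ the
elliptic law of $\varepsilon$ gives
\[
c(h+\ell r+tr^2,\ell+dr)=\chi(M,E_{h,\ell}\otimes K^r).
\]
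The left-hand side equals $c(h,\ell)$, so the polynomial on the right is
constant in $r$. All $e_\lambda$ are then integers, and $\cZ$ is meromorphic.

Conversely, suppose that $\cZ$ is single valued. Take $\lambda=(1,-h,0,0,\ell)$
with $D>0$. At a general point of its Humbert surface the total exponent is
\[
\sum_{r\geq1}\chi\bigl(M,E_{r^2h,r\ell}\otimes K^{-rz}\bigr).
\]
The sum is finite, since $C(h,\ell)$ vanishes for large $D$. Absence of
monodromy forces this polynomial in $z$ to be constant. By descending induction
on $D$, the polynomial $\chi(M,E_{h,\ell}\otimes K^s)$ is constant in $s$
whenever $D>0$.

Now assume that $\int_Mc_1^k\varepsilon_{d-k}\neq0$ for some $k>0$, and take $k$
maximal. Up to a nonzero factor this function is the coefficient of $s^k$ in
$\sum q^hy^\ell\chi(M,E_{h,\ell}\otimes K^s)$, so it has no terms with $D>0$. By
(\ref{law}) and the maximality of $k$ it is a Jacobi form of weight $-k$. It is
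thus a holomorphic Jacobi form of negative weight and must vanish, which is a
contradiction. So all these integrals are zero. Then
$\chi(M;q,y)=\int_M\varepsilon_d$, and by (\ref{law}) this is a Jacobi form.
This finishes the proof.

\section{Hilbert Schemes of Surfaces}

In this section $M$ is a projective surface and $L$ is trivial, so that $\cZ$
generates the elliptic genera of the Hilbert schemes $M^{[N]}$. We have $t=1$,
and only the Humbert surfaces with $D=1$ occur. For all of them $C(\lambda)$
equals $C(0,-1)=e^{-c_1/2}\td(M)$, and (\ref{eC}) becomes
\begin{equation}\label{esurf}
e_\lambda=\chi(\cO_M)+\frac{K^2}8\bigl((\ell-2az)^2-1\bigr).
\end{equation}
Thus $\cZ$ is meromorphic if $K^2=0$, and has monodromy of infinite order
otherwise.

\subsection{The universal sextic}

The weak Jacobi forms of index one and weights $-2$, $-1$, $0$ are spanned by
$\phi_{-2,1}=y-2+y^{-1}+\ldots$ and $\phi_{0,1}=y+10+y^{-1}+\ldots$ \cite{ez}.
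We call their coefficients $f_{-2}$ and $f_0$. In (\ref{decomp}) we then have
$\psi_0=\phi_{-2,1}$ and $\psi_1=0$. The value $c(0,0)=10\chi(\cO_M)-K^2$ gives
$\int_M\psi_2=(\chi(\cO_M)-K^2/10)\,\phi_{0,1}$. With $\beta_1(2)=2/5$ we find
\begin{equation}
c(h,\ell)=\Bigl(\chi(\cO_M)-\frac{K^2}{10}\Bigr)f_0(h,\ell)
+\frac{K^2}{10}\,(\ell^2+h)\,f_{-2}(h,\ell).
\end{equation}
The product (\ref{Phi}) for $2\phi_{0,1}$ is the Igusa cusp form $\chi_{10}$
\cite{gn}. Hence
\begin{equation}\label{surface}
\log\Phi=\Bigl(\frac{\chi(\cO_M)}2-\frac{K^2}{20}\Bigr)\log\chi_{10}
+\frac{K^2}{40\pi^2}\,\bigl(\partial_z^2+\partial_\rho\partial_\sigma\bigr)F,
\qquad F=F_2[\phi_{-2,1}].
\end{equation}

The function $F$ has a classical meaning. By (\ref{equiv}) and (\ref{GF}), the
binary sextic $\partial_\xi^3F$ is a meromorphic Siegel modular form of weight
${\rm Sym}^6\otimes\det^{-2}$. Its poles are simple and lie on the divisor of
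$\chi_{10}$. So $\chi_{10}\,\partial_\xi^3F$ is holomorphic, of weight
${\rm Sym}^6\otimes\det^8$, and it is a cusp form because it is divisible by
$p$. The space of these cusp forms is spanned by a single form $\chi_{6,8}$,
and $\chi_{6,8}/\chi_{10}$ is the universal binary sextic, whose roots are the
branch points of the genus two curve with periods $\Omega$ \cite{cfg}. Therefore
\begin{equation}
\partial_\xi^3F={\rm const}\cdot\chi_{6,8}/\chi_{10},
\end{equation}
with a nonzero constant. So for every surface the generating function is built
from the discriminant $\chi_{10}$ of this curve and from a triple integral of
its equation.

\subsection{Large $N$}

For fixed $\sigma$ and $z$ the exponents are constants. By (A), $\cZ$ then has
only pure power singularities in $p$, and the nearest one governs its Taylor
coefficients. As an example take $\sigma=i\beta$ with $\beta>0$, and take $z$
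real with $z(1-z)>1/16$. By (\ref{square}), or directly if $a=0$, a Humbert
surface with $D=1$ meets the $\rho$-plane at height
\[
\im\rho=\frac{\beta\,\bigl(1-(\ell-2az)^2\bigr)}{4(n^2+a^2\beta^2)}.
\]
Note that $\ell$ is odd. For $a=0$ the height is at most $0$, and for $|a|\geq2$
it is at most $1/16\beta$. For $a=1$ it is largest when $n=0$ and $\ell=1$,
where $\rho\equiv iz(1-z)/\beta$ modulo $\Z$. So there is a unique nearest
point $p_0=e^{-2\pi z(1-z)/\beta}$. In a disc of radius slightly larger than
$p_0$, the function $\cZ$ is $(1-p/p_0)^{-e}$ times a holomorphic function
without zeros, where by (\ref{esurf})
\begin{equation}
e=\chi(\cO_M)-\half K^2z(1-z).
\end{equation}
Darboux's theorem \cite{fs} now gives, unless $e$ is an integer $\leq0$,
\begin{equation}\label{asym}
\chi(M^{[N]};q,y)\sim A\,N^{e-1}\,e^{2\pi Nz(1-z)/\beta},\qquad N\to\infty,
\end{equation}
with $A\neq0$ independent of $N$. The exponential growth is the same for all
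surfaces. The power of $N$ depends on the chemical potential $z$ exactly when
$K^2\neq0$.

\section{Concluding Remarks}

The K\"ahler condition entered only through the interpretation (\ref{dmvv}) of
the product. Statements (A), (B) and (C) hold for the product itself on any
compact complex manifold. Since $\cF$ is linear in the Chern numbers, (A) and
(C) also extend to rational multiples of an elliptic genus. This covers the
lifts of $\phi_{0,\frac12}$, $\phi_{0,\frac12}^2$ and
$\phi_{0,\frac12}\phi_{0,\frac32}$ in the rank two formula of G\"ottsche and
Kool \cite{gk}. These forms are proportional to the elliptic genera of
${\bf P}^1$, of ${\bf P}^1\times{\bf P}^1$, and of the product of ${\bf P}^1$
with the quintic threefold. Their formula also contains lifts of higher level,
which we have not treated.

We have not computed the period polynomials $P_k$ in (\ref{fe}) for a general
$\gamma$. They define a cocycle for the orbifold fundamental group of the
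complement of the Humbert surfaces in $\Gamma\backslash\cH$. Its values on small
loops can be read off from (\ref{sing}), and it would be interesting to
describe it completely.

\appendix
\section*{Appendix: Elliptic Genus and Jacobi Forms}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

With $T$ the holomorphic tangent bundle of $M$, the bundles $E_{h,\ell}$ are
defined by
\[
\sum_{h,\ell}q^hy^\ell E_{h,\ell}=y^{-d/2}\bigotimes_{n\geq1}
\Bigl({\textstyle\bigwedge}_{-yq^{n-1}}T^*\otimes
{\textstyle\bigwedge}_{-y^{-1}q^n}T\otimes S_{q^n}T^*\otimes S_{q^n}T\Bigr).
\]
Let $2\pi ix_1,\ldots,2\pi ix_d$ be the Chern roots of $T$, and let $\theta$ be
the odd Jacobi theta function. The product formula for $\theta$ gives
\[
\varepsilon(\sigma,z)=\prod_{i=1}^d2\pi ix_i\,
\frac{\theta(\sigma,x_i-\kappa/d-z)}{\theta(\sigma,x_i)}.
\]
We have $\sum_ix_i=\kappa$, and so
$\half\sum_i\bigl((x_i-\kappa/d-z)^2-x_i^2\bigr)=tz^2+\alpha$. The
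transformation laws of $\theta$ then show that $\varepsilon$ has period one in
$\sigma$, and that for $r,s\in\Z$
\begin{align}
\varepsilon(\sigma,z+r\sigma+s)
&=(-1)^{d(r+s)}\,\e(-tr^2\sigma-2trz)\,\varepsilon(\sigma,z),\nonumber\\
\sum_{k=0}^d\sigma^k\,\varepsilon_{d-k}\Bigl(-\frac1\sigma,\frac z\sigma\Bigr)
&=\e\Bigl(\frac{tz^2+\alpha}\sigma\Bigr)\,\varepsilon(\sigma,z).\label{law}
\end{align}

We use the following facts from \cite{ez}. Let
$\psi=\sum_{h\geq0,\,\ell}f(h,\ell)q^hy^\ell$ be a weak Jacobi form of weight
$-k$ and integer index $t>0$. Then $f(h,\ell)$ depends only on $D=\ell^2-4th$
and on $\ell$ modulo $2t$. In particular it vanishes for $D>t^2$. Also
$f(h,-\ell)=(-1)^kf(h,\ell)$. The functions
\begin{equation}\label{gl}
g_\ell(\tau)=\sum_hf(h,\ell)\,\e\bigl((h-\ell^2/4t)\tau\bigr),\qquad
\ell\in\Z/2t\Z,
\end{equation}
form a weakly holomorphic vector valued modular form of weight $-k-\half$. This
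implies the growth bound used in Section 2. It also implies that for $k\geq0$ a
form with no terms with $D>0$ is zero. The Hecke transform
\begin{equation}\label{hecke}
\psi|V_N=\sum_{rn=N}r^{-k-1}\sum_{m,\ell}f(nm,\ell)\,q^{rm}y^{r\ell}
\end{equation}
is a weak Jacobi form of weight $-k$ and index $Nt$. In weight zero one has the
sum rule \cite[Lemma 1.10]{gritsenko}
\begin{equation}\label{sumrule}
6\sum_\ell\ell^2f(0,\ell)=t\sum_\ell f(0,\ell).
\end{equation}

The lattice $\Lambda$ is the dual of an even lattice with the same discriminant
form as the rank one lattice $\langle2t\rangle$. Let $P$ be a polynomial on
$V_+\oplus V_-$ that is homogeneous of bidegree $(r_+,r_-)$, and let $\nabla^2$
be the Laplacian of the Euclidean metric $B|_{V_+}-B|_{V_-}$. The
transformation law of Siegel theta functions \cite[Theorem 4.1]{bor2}, combined
with that of the $g_\ell$, says that
\begin{equation}\label{theta}
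\sum_{\lambda\in\Lambda}g_\ell(\tau)\,
\bigl(e^{-\nabla^2/8\pi\tau_2}P\bigr)(\lambda)\,
\e(\tau Q(\lambda))\,e^{-\pi\tau_2A_\lambda}
\end{equation}
transforms under $SL(2,\Z)$ with weight $(1-k+r_+,\,1+r_-)$.

Finally, Bol's identity in one variable states that for any constant $x$
\begin{equation}\label{bol}
\frac{d^{k+1}}{ds^{k+1}}\Bigl[(1+xs)^k\,
\phi\Bigl(\frac s{1+xs}\Bigr)\Bigr]_{s=0}=\phi^{(k+1)}(0).
\end{equation}

\end{document}
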